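# Almost reducibility without loss of derivatives, and a short proof that cocycle drifts vanish

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eynard-Bontemps and Navas proved that every continuous $L^1$ cocycle on $\mathrm{Diff}^r_+([0,1])$ has zero drift at a diffeomorphism with vanishing asymptotic variation and no interior fixed point. We give a short proof that uses only calculus, by explicitly conjugating such a diffeomorphism $C^r$-close to the identity. Two further short arguments remove the loss of derivatives from their theorems on almost reducibility and distortion.

## 1. Introduction

For a $C^2$ diffeomorphism $g$ and a function $w$, put $Pg=D^2g/Dg$ and $g^*w=(w\circ g)\,Dg$. The chain rule gives
$$P(fg)=g^*Pf+Pg .$$
Hence $g\mapsto\|Pg\|_{L^1}$ is subadditive, and one can define the *asymptotic variation* [Na]
$$V_\infty(f)=\lim_{n\to\infty}\tfrac1n\|P(f^n)\|_{L^1}.$$

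Our main purpose is to give a simpler proof of the following theorem.

**Theorem A** (Eynard-Bontemps and Navas [EN26]). *Let $r\ge2$, and let $c:\mathrm{Diff}^r_+([0,1])\to L^1([0,1]^d)$ be a continuous map such that, for all $f,g$ and almost everywhere,*
$$c(fg)(x_1,\dots,x_d)=c(f)\big(g(x_1),\dots,g(x_d)\big)\,Dg(x_1)\cdots Dg(x_d)+c(g)(x_1,\dots,x_d).$$
*If $V_\infty(f)=0$ and $f$ has no interior fixed point, then $\mathrm{drift}_c(f):=\lim_n\frac1n\|c(f^n)\|_{L^1}$ is zero.*

A diffeomorphism $f$ is *$C^r$-almost reducible* if $h_nfh_n^{-1}\to\mathrm{id}$ in the $C^r$ topology for some $C^r$ diffeomorphisms $h_n$. On $\mathbb R$, the $h_n$ are required to have a common compact support. An element $f$ of a group is *distorted* if it lies in a subgroup generated by a finite set $S$ for which the word length $|f^n|_S$ is $o(n)$.

### Previous results

The only earlier proof of Theorem A that we know is that of [EN26]. It has four ingredients:

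1. A localization formula for the drift, which yields the continuity of the drift among maps without interior fixed points.
2. The equivalence, from [EN21], between $V_\infty(f)=0$ and embeddability in a parabolic $C^1$ flow.
3. An approximation of $f$ by time-one maps of $C^r$ vector fields. This uses Yoccoz's continuity theorems for generating vector fields and Mather invariants, and a surgery that cancels the Mather invariant.
4. The almost reducibility of those time-one maps, also from [EN21].

For a $C^r$ map of the interval with $V_\infty=0$, almost reducibility was known in the $C^{1+\mathrm{bv}}$ topology (Navas [Na]), and in the $C^\infty$ topology when $r=\infty$ (Eynard-Bontemps and Militon [EM]). For integer $r$, Theorem E of [EN26] gives it in class $C^s$ for $s<r/2$, and in class $C^{r-1}$ if $f-\mathrm{id}$ is nowhere $C^r$-flat. Theorem F of [EN26] says that a $C^r$-almost reducible element of $\mathrm{Diff}^r_c(\mathbb R)$, $r\geq3$, is distorted in $\mathrm{Diff}^{r-2}_c(\mathbb R)$. The introduction of [EN26] ends by asking whether these two losses of derivatives can be avoided.

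### What is new

**Theorem 1.** *Let $2\le r\le\infty$, and let $f\in\mathrm{Diff}^r_+([0,1])$ satisfy $V_\infty(f)=0$. Then $f$ is $C^r$-almost reducible in each of the following cases:*

*(a) $f$ has no interior fixed point (here $r$ need not be an integer);*

*(b) $r$ is an integer or $\infty$.*

**Theorem 1(a) implies Theorem A.** Let $\Lambda\ge0$ be a subadditive function on a group. Writing $f^n=h^{-1}(hfh^{-1})^nh$ gives
$$\lim_{n\to\infty}\tfrac1n\Lambda(f^n)\le\Lambda(hfh^{-1})\qquad\text{for every }h.\tag{1}$$
The function $\Lambda=\|c(\cdot)\|_{L^1}$ is subadditive, by the cocycle identity and a change of variables. It is continuous and vanishes at the identity. So Theorem 1(a) makes the right side of (1) arbitrarily small. ∎

Theorem 1(a) is proved in Section 2, which completes the proof of Theorem A. That section is self-contained and uses none of the ingredients 1–4.

The other two sections are not needed for Theorem A. Section 3 proves Theorem 1(b). This answers the first question of [EN26] for integer $r$, and removes the hypothesis on fixed points from Theorem A for such $r$. Section 4 answers the second question for integers $r\ge3$:

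**Theorem 2.** *Let $r\ge3$ be an integer and $f\in\mathrm{Diff}^r_c(\mathbb R)$. The following are equivalent: (i) $f$ is distorted in $\mathrm{Diff}^2_c(\mathbb R)$; (ii) $V_\infty(f)=0$; (iii) $f$ is $C^r$-almost reducible; (iv) $f$ is distorted in $\mathrm{Diff}^r_c(\mathbb R)$.*

We do not settle the case $r=2$ of the second question.

### The idea

We rescale the germs of $f$ at $0$ and $1$ and join them through the translation by a small number $\tau$. This gives a model $k$ that is $O(\tau)$-close to the identity. There are two conjugacies from $f$ to $k$, one starting at each endpoint, and they differ by a map $M$ that commutes with $k$.

Interpolating rescaled germs is considered in [EM, §2.1], where it is noted that the result need not be conjugate to $f$. Comparing the two conjugacies is the idea behind the Mather invariant; see [Fa] for a $C^1$ version.

The new observation is that $M$ need not be made trivial, or even $C^r$-close to the identity. It is enough that $M$ be *bounded* in $C^r$, because joining the two conjugacies with a fixed cutoff function gains a factor $\tau$. The bound comes from the classical distortion argument of Denjoy and Kopell.

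## 2. Proof of Theorem 1(a)

We take $r$ finite until the last paragraph of this section. For real $s\ge0$, let $\|u\|_{s,I}$ be the $C^s$ norm on an interval $I$. It is the maximum of the sup norms of $u,\dots,D^{\lfloor s\rfloor}u$ and, if $s$ is not an integer, of the $(s-\lfloor s\rfloor)$-Hölder seminorm of $D^{\lfloor s\rfloor}u$. We omit $I$ when $I=[0,1]$.

On intervals of length at most $1$, these norms are nondecreasing in $s$, and the Leibniz and chain rules give the following standard facts.

- The $C^s$ norm of a product is at most a constant times the product of the $C^s$ norms.
- The $C^s$ norm of $u\circ g$ is at most a constant times that of $u$. The constant depends only on $s$ and a $C^{\max(s,1)}$ bound for $g$.
- For $s\ge1$, a $C^s$ bound for $g$ and a positive lower bound for $Dg$ give a $C^s$ bound for $g^{-1}$.

In Sections 2 and 3, **$C$ denotes constants that depend only on $r$.** Homotheties have positive ratio.

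The hypothesis $V_\infty(f)=0$ enters only through the next lemma.

**Lemma 3.** *If $V_\infty(f)=0$, then $Df=1$ at every fixed point. If moreover $f(x)>x$ on $(0,1)$, then*
$$\sum_{j\in\mathbb Z}(f^j)^*Pf=0\quad\text{almost everywhere,}$$
*and the series converges absolutely almost everywhere.*

*Proof.* The function $\log Df^n$ vanishes somewhere, and its derivative is $P(f^n)$. At a fixed point $a$ we thus have $n|\log Df(a)|\le\|P(f^n)\|_{L^1}=o(n)$.

For the second claim, let $\Delta=[x,f(x)]$ with $x\in(0,1)$ arbitrary. For $w\in L^1$, put $\Sigma w=\sum_{j\in\mathbb Z}(f^j)^*w$. The intervals $f^j(\Delta)$ tile $(0,1)$, so this series converges absolutely almost everywhere on $\Delta$, and $\int_\Delta|\Sigma w|\le\|w\|_{L^1}$. Since $P(f^n)=\sum_{0\le j<n}(f^j)^*Pf$, we have $\Sigma P(f^n)=n\,\Sigma Pf$. Hence $\int_\Delta|\Sigma Pf|\le\frac1n\|P(f^n)\|_{L^1}\to0$. ∎

**Proposition 4.** *There is $\tau_0>0$, depending only on $r$, with the following property. Let $f\in\mathrm{Diff}^r_+([0,1])$ have no interior fixed point and satisfy $V_\infty(f)=0$. Let $0<\tau\le\tau_0$. For $i=0,1$, let $L_i$ be a homothety centered at $i$, and let $u_i\in C^r([0,1])$ satisfy*
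$$\|u_i\|_r\le\tau,\qquad u_i\cdot(f-\mathrm{id})>0\ \text{ on }(0,1),\qquad \mathrm{id}+u_i=L_ifL_i^{-1}\ \text{ near }i.\tag{2}$$
*Then some $h\in\mathrm{Diff}^r_+([0,1])$ satisfies $\|hfh^{-1}-\mathrm{id}\|_r\le C\tau$. Moreover, $h=L_0$ near $0$, and $h=L_1f^m$ near $1$ for some $m\in\mathbb Z$.*

*Proof.* We may assume $f(x)>x$ on $(0,1)$. The other case follows by the symmetry $x\mapsto1-x$, since replacing $h$ by $hf^{-m}$ does not change $hfh^{-1}$. Put $J=[\frac15,\frac45]$ and $J'=[\frac14,\frac34]$, and take $\tau_0\le\frac1{60}$.

**Step 1: the model.** Fix a smooth function $\beta:[0,1]\to[0,1]$ that equals $1$ on $J$ and vanishes near $0$ and $1$. Define
$$k=\mathrm{id}+\tau\beta+(1-\beta)u_i\qquad\text{on the half of $[0,1]$ containing $i$.}$$
Then $\|k-\mathrm{id}\|_r\le C\tau$. So, if $\tau_0$ is small, $k$ is a diffeomorphism of $[0,1]$ and $\|Pk\|_{r-2}\le C\tau$. We have $k(x)>x$ on $(0,1)$, $k(x)=x+\tau$ on $J$, and $kL_i=L_if$ near $i$.

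**Step 2: bounded distortion.** Put $\ell_n=|k^n(J)|$ and $w_n=(k^n)^*Pk$ for $n\in\mathbb Z$. An orbit of $k$ meets $J$ at most $|J|/\tau+1\le1/\tau$ times, so
$$\sum_{n\in\mathbb Z}\tau\ell_n\le1.$$
We have $P(k^{n+1})-P(k^n)=w_n$ and $\int_J|w_n|\le C\tau\ell_n$. Hence $\int_J|P(k^n)|\le C$ for all $n$. In other words, $\log Dk^n$ varies by at most $C$ on $J$. This proves the case $s=0$ of the estimate
$$\|Dk^n\|_{s,J}\le C\ell_n\qquad(n\in\mathbb Z).\tag{3}$$

Suppose that (3) holds for some $s\le r-2$. Then the $k^n$ are bounded in $C^{s+1}(J)$, so
$$\|w_n\|_{s,J}\le C\tau\ell_n,\qquad\text{and hence}\qquad\sum_{n\in\mathbb Z}\|w_n\|_{s,J}\le C.\tag{4}$$
Thus $\|P(k^n)\|_{s,J}\le C$. The identity $D^2k^n=P(k^n)\,Dk^n$ now gives (3) for every exponent up to $s+1$.

After finitely many steps we obtain (4) for $s=r-2$. Consequently the limits
$$A^\pm=\lim_{n\to+\infty}P(k^{\pm n})$$
exist in $C^{r-2}(J)$, and $\|A^\pm\|_{r-2,J}\le C$.

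**Step 3: the two conjugacies differ by a bounded map.** For an integer $m$ to be chosen, set
$$h_0=\lim_{n\to+\infty}k^nL_0f^{-n}\ \text{ on }[0,1),\qquad h_1=\lim_{n\to+\infty}k^{-n}L_1f^{n+m}\ \text{ on }(0,1].$$
On each compact subset, these sequences are defined and constant for large $n$, because $kL_i=L_if$ near $i$. The limits are $C^r$ diffeomorphisms of $[0,1)$ and $(0,1]$; their inverses are constructed in the same way. They satisfy $h_if=kh_i$. Also $h_0=L_0$ near $0$ and $h_1=L_1f^m$ near $1$.

The diffeomorphism $M=h_1h_0^{-1}$ of $(0,1)$ commutes with $k$. Increasing $m$ by one replaces $M$ by $kM$, so we can choose $m$ with $k(\frac12)\le M(\frac12)\le k^2(\frac12)$. Then $M$ maps $[k^j(\frac12),k^{j+1}(\frac12)]$ into $[k^{j+1}(\frac12),k^{j+3}(\frac12)]$ for every $j$. Therefore
$$x\le M(x)\le k^3(x)\qquad\text{on }(0,1).$$
In particular, $M(J')\subset J$ and $|M(J')|\ge\frac12-3\tau$.

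For large $n$, we have $k^nMh_0=L_1f^{n+m}$ and $k^{-n}h_0=L_0f^{-n}$ on $h_0^{-1}(J')$. Apply $P$ to both equalities and subtract:
$$h_0^*\big(M^*P(k^n)+PM-P(k^{-n})\big)=P(f^{n+m})-P(f^{-n})=\sum_{j=-n}^{n+m-1}(f^j)^*Pf .$$
By Lemma 3, the right side tends to $0$ almost everywhere. Hence
$$PM=A^--M^*A^+\qquad\text{on }J',\tag{5}$$
first almost everywhere, and then everywhere by continuity.

It follows that $\int_{J'}|PM|\le C$. Together with the bounds on $|M(J')|$, this gives $1/C\le DM\le C$ on $J'$. Now rewrite (5) as
$$D^2M=A^-\,DM-(A^+\circ M)\,(DM)^2 .$$
For $0\le s\le r-2$, this turns a bound on $\|M\|_{s+1,J'}$ into a bound on $\|M\|_{s+2,J'}$. Starting from $s=0$, we obtain $\|M\|_{r,J'}\le C$.

**Step 4: gluing.** Fix a smooth nondecreasing function $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. On $(0,1)$, put
$$p=M-\mathrm{id}\ge0,\qquad\phi=\mathrm{id}+\chi p .$$
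Then
$$D\phi=1-\chi+\chi\,DM+p\,D\chi\ge\min(1,DM).$$
So $\phi$ is a diffeomorphism of $(0,1)$, equal to the identity near $0$ and to $M$ near $1$. By Step 3, $\|\phi^{-1}\|_{r,\phi(J')}\le C$.

Let $h=\phi h_0$. It equals $h_0$ near $0$ and $h_1$ near $1$. Thus it extends to an element of $\mathrm{Diff}^r_+([0,1])$ with the required germs. On $(0,1)$ we have
$$hfh^{-1}=\phi k\phi^{-1}=k+e\circ\phi^{-1},\qquad\text{where } e=\phi\circ k-k\circ\phi .$$
Both $\mathrm{id}$ and $M$ commute with $k$. So $e$ vanishes outside $[\frac13-\tau,\frac23]$, which lies in the interior of $J'$.

For $x\in J'$, the points $x\le\phi(x)\le M(x)$ lie in $J$, where $k$ is the translation by $\tau$. Hence $Mk=kM$ gives $p(x+\tau)=p(x)$, and
$$e(x)=\big(\chi(x+\tau)-\chi(x)\big)\,p(x).$$
In $C^r(J')$, the first factor has norm at most $C\tau$ and the second has norm at most $C$. Therefore $\|hfh^{-1}-k\|_r\le C\tau$. Since $\|k-\mathrm{id}\|_r\le C\tau$, the proposition follows. ∎

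*Proof of Theorem 1(a).* Let $0<\tau\le\tau_0$ and $u=f-\mathrm{id}$. Let $L_0$ and $L_1$ have ratio
$$\lambda\ge\max\big(1,\|u\|_r/\tau\big),\tag{6}$$
and put $u_i=L_ifL_i^{-1}-\mathrm{id}$ on $[0,1]$. For instance, $u_0(x)=\lambda u(x/\lambda)$.

This rescaling multiplies the derivatives of order $j\ge2$ by $\lambda^{1-j}$, and the top Hölder seminorm, if there is one, by $\lambda^{1-r}$. All of these are therefore at most $\tau$. By Lemma 3, $u_i(i)=Du_i(i)=0$, so $|Du_i|$ and $|u_i|$ are at most $\tau$ too. Thus (2) holds. Apply Proposition 4 and let $\tau\to0$.

If $f$ and the $u_i$ are $C^\infty$, then so is the map $h$ constructed above. So the case $r=\infty$ follows by using larger and larger finite $r$. ∎

This completes the proof of Theorem A.

## 3. Interior fixed points: proof of Theorem 1(b)

Let $r\ge2$ be an integer. The construction preserves smoothness, so the case $r=\infty$ will again follow. Put $u=f-\mathrm{id}$, and let $\omega$ be the modulus of continuity of $D^ru$. For small $\delta>0$, set $\eta=\delta+\omega((r+2)\delta)$. We will conjugate $f$ to within $C\eta$ of the identity.

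**Cutting the interval.** A *gap* is a component of $\{u\ne0\}$. Remove from $[0,1]$ the finitely many gaps of length at least $\delta$. What remains is a finite disjoint union of compact intervals, some of which may be points. Call such an interval *crowded* if it contains at least $r+1$ fixed points. Each of the others is a point or a finite union of closures of gaps.

So $[0,1]$ is cut at fixed points into consecutive pieces $I_1,\dots,I_N$, each of which is crowded or is the closure of a gap. A piece adjacent to a crowded one has length at least $\delta$.

We claim that, if $x$ is within distance $\delta$ of a crowded piece $B$, then
$$|D^ju(x)|\le C\eta\,\delta^{r-j}\qquad(0\le j\le r).\tag{7}$$
Every open subinterval of $B$ of length $\delta$ contains a zero of $u$. So $x$ is within $\delta$ of an interval of length at most $(r+1)\delta$ that contains $r+1$ zeros: take $B$ itself if it is that short, and a subinterval of length $(r+1)\delta$ otherwise. By Rolle's theorem, each of $u,Du,\dots,D^ru$ vanishes somewhere in this interval. On the convex hull of this interval and $x$, we thus have $|D^ru|\le\eta$. Successive integrations give (7).

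**Conjugating each piece.** To each endpoint $a$ of a piece, attach a homothety $L_a$ centered at $a$. Its ratio is $1$ if $a$ belongs to a crowded piece, and is a large number $\lambda$ otherwise. For each piece $I=[a,b]$, we will find $h_I\in\mathrm{Diff}^r_+(I)$ and $m_I\in\mathbb Z$ such that
$$\|h_Ifh_I^{-1}-\mathrm{id}\|_{r,I}\le C\eta,\qquad h_I=L_a\text{ near }a,\qquad h_I=L_bf^{m_I}\text{ near }b.\tag{8}$$
If $I$ is crowded, take $h_I=\mathrm{id}$ and $m_I=0$, and use (7).

Otherwise, identify $I$ affinely with $[0,1]$. This multiplies the $j$-th derivative of a displacement function by $|I|^{j-1}$. It leaves $\int_I|P(f^n)|$ unchanged, so the rescaled map has $V_\infty=0$. We check (2) for it with $\tau=C_1\eta|I|^{r-1}$, where $C_1$ depends only on $r$ and is fixed below. Note that $\tau\le\tau_0$ when $\delta$ is small.

At an endpoint with ratio $\lambda$, condition (2) holds as soon as $\lambda$ satisfies (6) for the rescaled map. There are finitely many pieces, so one $\lambda$ works for all of them.

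Now suppose that $a$ belongs to a crowded piece; the case of $b$ is symmetric. Then $|I|\ge\delta$. Put $\theta(x)=\chi((x-a)/\delta)$ and
$$v=(1-\theta)u\pm\eta\delta^r\theta\qquad\text{on }I,$$
where the sign is that of $u$ in the gap. Then $v=u$ near $a$, and $vu>0$ in the gap. By (7) and the Leibniz rule,
$$|D^jv|\le C_1\eta\,\delta^{r-j}\le C_1\eta\,|I|^{r-j}\qquad(0\le j\le r)$$
for a suitable $C_1$. So the rescaled $v$ satisfies (2).

Apply Proposition 4 and scale back to $I$. The $j$-th derivative of $h_Ifh_I^{-1}-\mathrm{id}$ is at most $C\tau|I|^{1-j}\le C\eta$. This proves (8).

**Assembling the pieces.** Put $n_i=m_{I_1}+\dots+m_{I_{i-1}}$, and define $h=h_{I_i}f^{n_i}$ on $I_i$. Near the common endpoint $b$ of $I_i$ and $I_{i+1}$, we have $h=L_bf^{n_{i+1}}$ on both sides. Hence $h\in\mathrm{Diff}^r_+([0,1])$. On each piece $I$ we have $hfh^{-1}=h_Ifh_I^{-1}$. So $\|hfh^{-1}-\mathrm{id}\|_r\le C\eta$, which tends to $0$ with $\delta$. ∎

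**Remark 5.** If $f$ is the identity near $0$ and $1$, then so is $h$. Indeed, the first and last pieces are then crowded, and $h$ is a power of $f$ on each of them.

## 4. Distortion: proof of Theorem 2

The implication (iv)⇒(i) is trivial, and (i)⇒(ii) follows from the subadditivity of $\|P(\cdot)\|_{L^1}$. For (ii)⇒(iii), place the support of $f$ in $(0,1)$ by an affine change of coordinates, and use Theorem 1(b) and Remark 5.

It remains to prove (iii)⇒(iv). We use two classical results.

- **Mather and Epstein** [Ma, Ep]. For an integer $r\ge3$, the group $G=\mathrm{Diff}^r_c(\mathbb R)$ is simple. In particular, each element is a product of commutators. This result is also used in [EN26].
- **Pettis** [Ke, Theorems 9.9 and 21.6]. If $E$ is a nonmeager analytic subset of a Polish group, then $E^{-1}E$ contains a neighborhood of the identity.

A Baire category argument will replace the linearization theorem for circle diffeomorphisms that causes the loss of derivatives in [EN26].

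Let $I=[-1,2]$. Let $H\subset G$ be the subgroup of elements supported in the interior of $I$, with the $C^r$ topology. It is an $F_\sigma$ subgroup of the Polish group of elements supported in $I$. It is isomorphic to $G$, hence simple. Let $K\subset H$ be the Polish group of elements supported in $[0,1]$. We may assume that $f$ and the conjugating maps in (iii) lie in $K$.

Choose $R\in G$ with $R^n(I)\cap I=\emptyset$ for all $n\ge1$. Let $I'$ be a compact interval containing $I$ and the support of $R$. Choose $T\in G$ such that the intervals $T^n(I')$, $n\in\mathbb Z$, are pairwise disjoint. The next lemma is the encoding trick of Calegari–Freedman [CF] and Avila [Av].

**Lemma 6.** *There are open neighborhoods $U_1,U_2,\dots$ of the identity in $H$ with the following property. For any $u_n,v_n\in U_n$ there are $X,Y\in G$ such that $X_n=T^{-n}XT^n$ and $Y_n=R^{-n}T^{-n}YT^nR^n$ satisfy*
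$$[au_n^q,\,bv_n^q]=[aX_n^q,\,bY_n^q]\qquad\text{for all }a,b\in H\text{ and }n,q\ge1 .$$

*Proof.* Put
$$X=\prod_{j\ge1}T^ju_jT^{-j},\qquad Y=\prod_{j\ge1}T^jR^jv_jR^{-j}T^{-j}.$$
Take $U_j$ so small that the $j$-th factors are always $2^{-j}$-close to the identity in $C^r$. In each product the factors have disjoint supports, contained in the support of $T$. So both products converge to elements of $G$.

We have $X_n=u_nX'$ and $Y_n=v_nY'$. Here $X'$ is the identity outside $\bigcup_{j\ne n}T^{j-n}(I)$, and $Y'$ is the identity outside $\bigcup_{j\ne n}T^{j-n}R^j(I)$, with $j\geq1$ in both unions. These two sets and $I$ are pairwise disjoint. So $X'$ and $Y'$ commute with each other and with $H$, and they cancel in the commutator. ∎

**Lemma 7** (compare Le Roux–Mann [LM, §3]). *Every countable subset of $H$ lies in a finitely generated subgroup of $G$.*

*Proof.* Consider the commutators $[\varphi^1,\psi^1]$, where $(\varphi^t)$ and $(\psi^t)$ are continuous one-parameter subgroups of $H$. They generate a nontrivial normal subgroup, hence all of $H$. So it suffices to treat a sequence $[\varphi_n^1,\psi_n^1]$ of such commutators.

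Choose $q_n$ so large that $u_n=\varphi_n^{1/q_n}$ and $v_n=\psi_n^{1/q_n}$ lie in $U_n$. By Lemma 6, $[\varphi_n^1,\psi_n^1]=[X_n^{q_n},Y_n^{q_n}]\in\langle R,T,X,Y\rangle$. ∎

*Proof of (iii)⇒(iv).* Let $Q$ be a countable dense subset of $H$. By Lemma 7, there is a finite set $S_0\subset G$, containing $R$ and $T$, with $Q\subset\langle S_0\rangle$. Fix a bijection $\nu$ from pairs of positive integers to positive integers.

Fix $n\ge1$. To each finite list $a_1,b_1,\dots,a_m,b_m$ in $Q$, associate the analytic set
$$\big\{[a_1u_1,b_1v_1]\cdots[a_mu_m,b_mv_m]\ :\ u_j,v_j\in U_{\nu(n,j)}\big\}.$$
Every element of $H$ is a product of commutators, and $QU=H$ for every neighborhood $U$ of the identity. So these countably many sets cover $H$. By Baire's theorem, one of them, say $E_n$, meets $K$ in a nonmeager subset of $K$. By Pettis's theorem, $E_n^{-1}E_n$ contains a neighborhood of the identity in $K$.

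Different sets $E_n$ use disjoint sets of indices $\nu(n,j)$. Apply Lemma 6 with $q=1$, assigning the identity to unused indices. It shows that for every sequence $e_n\in E_n$ there are $X,Y\in G$ with
$$|e_n|_{S_0\cup\{X,Y\}}\le N_n\qquad\text{for all }n.$$
The positive integer $N_n$ depends only on the indices $\nu(n,j)$ and on the $S_0$-lengths of the $a_j,b_j$ that define $E_n$. In particular, it does not depend on the sequence $(e_n)$.

Every power of $f$ has $K$-conjugates arbitrarily close to the identity. So there are $h_n\in K$ and $e_n,e_n'\in E_n$ with
$$h_nf^{\,nN_n}h_n^{-1}=e_n^{-1}e_n' .$$
Let $S$ be a finite set containing $S_0$ and the pairs $X,Y$ associated with $(e_n)$ and with $(e_n')$. By Lemma 7, we can enlarge $S$ so that $\langle S\rangle$ contains $f$ and all the $h_n$. Inequality (1), applied to $|\cdot|_S$ and $f^{nN_n}$, gives
$$nN_n\,\lim_{j\to\infty}\frac{|f^j|_S}{j}\le|e_n^{-1}e_n'|_S\le2N_n .$$
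Since $n$ is arbitrary, the limit is zero, and $f$ is distorted in $G$. ∎
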